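\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sma}{\wedge}
\newcommand{\wt}{\widetilde}
\newcommand{\HZ}{H\underline{\bZ}}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TF}{\mathrm{TF}}
\newcommand{\cof}{\operatorname{cof}}

\title[Bredon homology and $K$-theory]{Bredon homology and the $K$-theory of monomial curves and affine toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every positive affine monoid $M$ and every regular $\bF_p$-algebra $k$, we express the relative $K$-groups of $k[M]$ as a tensor product of the de Rham--Witt complex of $k$ with the equivariant homology of explicit simplicial complexes. This covers all monomial curves. We deduce closed formulas, free of extension problems, for planar cusps at every prime and for the curves $x_1^{a_1}=\dots=x_n^{a_n}$ with pairwise coprime exponents prime to $p$.
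\end{abstract}

\maketitle

\section{Introduction}
This paper computes the algebraic $K$-theory of monoid algebras over a regular $\bF_p$-algebra $k$. Our starting point is the planar cusp $k[x,y]/(x^b-y^a)=k[t^a,t^b]$. Angeltveit \cite[Theorem 1.1]{An19}, completing a conditional calculation of Hesselholt \cite{He14}, placed its relative $K$-groups in a long exact sequence of de Rham--Witt groups. We replace the semigroup $\langle a,b\rangle$ by an arbitrary positive affine monoid, and the long exact sequence by an isomorphism.

A \emph{positive affine monoid} $M$ is a finitely generated submonoid of a lattice with no invertible element except $0$. It need not be normal. Let $\fa\subset k[M]$ be the ideal spanned by $M\setminus 0$. For $m\neq0$ in the cone spanned by $M$, let $L_m$ be the group generated by the elements of $M$ in the smallest face containing $m$. Put
\[
M^+=\{m\neq 0 \mid m\in L_m\},\qquad J=\{\mu\in M^+\mid \mu\notin pL_\mu\}.
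\]
If $M$ is a numerical semigroup, then $L_m=\bZ$ and $J$ is the set of positive integers prime to $p$.

For $m\in M^+$, order $L_m$ by setting $x\leq y$ if $y-x\in M$. Let $\Sigma(M,m)$ be the simplicial complex whose faces are the nonempty subsets of $L_m/\bZ m$ with totally ordered preimage in $L_m$. Let $C(m)$ be the complex of free $\bZ_{(p)}$-modules with basis in degree $i\geq0$ the flags of faces $S_1\subsetneq\dots\subsetneq S_i$, and with the simplicial differential. The group $L_m$ acts by translation. For $\mu\in J$ and $0\leq w\leq v$ define
\[
N_{\mu,v}(w)=H_*\big(L_\mu;\,C(p^v\mu)^{p^w\mu}\big),
\]
the group homology with coefficients in the subcomplex fixed by $p^w\mu$. Inclusion of invariants gives $F:N_{\mu,v}(w)\to N_{\mu,v}(w+1)$. The sum of the translations by $ip^w\mu$, $0\leq i<p$, gives a map $V$ in the other direction. The Pontryagin product with the generator of $H_1(\bZ p^w\mu)$ gives an operator $d$ of degree $1$ on $N_{\mu,v}(w)$.

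The family $W_\bullet\Omega_k$, with $W_{v+1-w}\Omega_k^*$ in level $w$, has operators of the same names. For two such families let $N\boxtimes N'$ be the quotient of the graded group $\bigoplus_{w=0}^vN(w)\otimes N'(w)$ by the relations
\[
Fx\otimes y=x\otimes Vy,\qquad Vx\otimes y=x\otimes Fy,\qquad dx\otimes y+(-1)^{|x|}x\otimes dy=0 .
\]

\begin{thm}\label{t:main}
Let $M$ be a positive affine monoid and let $q\geq0$. For each $\mu\in J$ choose $v=v(\mu)$ sufficiently large in terms of $M$, $\mu$ and $q$. Then there is an isomorphism
\[
K_q(k[M],\fa)\cong\bigoplus_{\mu\in J}\big(N_{\mu,v}\boxtimes W_\bullet\Omega_k\big)_q,
\]
natural in the regular $\bF_p$-algebra $k$. If $M$ is a numerical semigroup with $g$ gaps, then any $v$ with $p^v\mu>4g(q+1)$ is large enough, and the summands with $\mu>4g(q+1)$ vanish.
\end{thm}

The groups $N_{\mu,v}$ do not depend on $k$, and no Tor terms occur. For a monomial curve the theorem thus presents each $K$-group by finitely many de Rham--Witt groups and relations, read off from finite complexes. If in addition $k$ is a perfect field, only the rotation invariant chains remain:
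\begin{equation}\label{e:perfect}
K_q(k[M],\fa)\cong\bigoplus_{p\nmid\mu}H_q\big(C(p^v\mu)^{\bZ}\big)\otimes W(k).
\end{equation}

We evaluate the tensor product for two families. We set $W_s\Omega^j_k=0$ if $s\leq0$ or $j<0$. The first result solves the extension problem left by \cite[Theorem 1.1]{An19} when $p\mid b$.

\begin{thm}\label{t:planar}
Let $A=k[x,y]/(x^b-y^a)$ with $a,b\geq2$ coprime and $p\nmid a$. Write $b=p^ub'$ with $p\nmid b'$. Let $\ell(a,b,m)$ count the solutions of $m=ai+bj$ with $i,j>0$, and put $s_r=s_r(\mu)=\#\{w\geq0\mid\ell(a,b,p^w\mu)\leq r\}$. Then $K_q(A,\fa)$ is the direct sum, over $r\geq0$ and $\mu\geq1$ with $p\nmid\mu$ and $a\nmid\mu$, of the groups
\[
\begin{cases}
W_{s_r}\Omega_k^{q-2r}&\text{if }b'\nmid\mu,\\
W_f\Omega_k^{q-2r}/V^uW_{f-u}\Omega_k^{q-2r},\quad f=\min(s_r,\,s_r-s_{r-1}+u),&\text{if }b'\mid\mu .
\end{cases}
\]
\end{thm}

For instance, if $p=2$ then $K_2(k[t^2,t^3],\fa)\cong k^3\oplus W_3\Omega^2_k/VW_2\Omega^2_k$.

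The second family has arbitrary embedding dimension. Let $a_1,\dots,a_n\geq2$ be pairwise coprime with product $D$, and let $M=\langle D/a_1,\dots,D/a_n\rangle$. Then $k[M]$ is the coordinate ring of the curve $x_1^{a_1}=\dots=x_n^{a_n}$. Put
\[
\ell(m)=\#\{j\geq0\mid m-jD\in M\},\qquad \beta^c_j(\ell)=\binom{\ell+c-1}{\ell+j}\binom{\ell+j-1}{j},
\]
with $\beta_0^c(0)=1$. The $\beta^c_j(\ell)$ are the Betti numbers of the ideal $(z_1,\dots,z_c)^\ell$.

\begin{thm}\label{t:space}
Let $M=\langle D/a_1,\dots,D/a_n\rangle$ and suppose $p\nmid D$. For $\mu$ prime to $p$ put $c=\#\{i\mid a_i\nmid\mu\}-1$, $\ell_w=\ell(p^w\mu)$ and $s_r=\#\{w\geq0\mid\ell_w\leq r\}$. Then
\[
K_q(k[M],\fa)\cong\bigoplus_{p\nmid\mu,\ c\geq1}\ \bigoplus_{r,j,w\geq0}\big(W_{s_r-w}\Omega_k^{q-2r-j}\big)^{\oplus\left(\beta_j^c(\ell_w)-\beta_j^c(\ell_{w-1})\right)},
\]
where the subtracted term is omitted for $w=0$.
\end{thm}

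Over a perfect field a planar cusp has no odd relative $K$-groups. In contrast, Theorem \ref{t:space} gives $K_3(k[t^6,t^{10},t^{15}],\fa)\cong k^8$ for $k$ a perfect field with $p>5$. Theorem \ref{t:main} also applies when $n\geq3$ and $p\mid D$, but we do not give a closed form in that case or for general $M$.

\subsection*{Outline}
Section \ref{s:THH} expresses $K_q(k[M],\fa)$ through the smash products of $THH(k)$ with certain spaces $Y_m$. Section \ref{s:bredon} shows that in the relevant range $THH(\bF_p)$ can be replaced by Bredon homology. Section \ref{s:kunneth} passes from $\bF_p$ to $k$ and proves Theorem \ref{t:main}. None of this requires knowing the homotopy type of $Y_m$. In Section \ref{s:rec} we recognize $Y_m$ for the two families above, and in Section \ref{s:proofs} we derive the closed formulas.

\subsection*{Relationship to other work}
For $M=\langle a,b\rangle$ the complex $\Sigma(M,m)$ is the complex $\Sigma(a,b,m)$ of \cite{He14,An19}. Planar cusps over perfect rings were also treated by Hesselholt and Nikolaus \cite{HN20}, and over perfectoid rings by Riggenbach \cite{Ri}. The use of the map $\bZ\to THH(\bF_p)$ comes from \cite{HN20}, where it is Borel equivariant. We use its genuine refinement.

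Corti\~nas, Haesemeyer, Walker and Weibel described the $K$-theory of toric varieties in characteristic zero through cyclic homology \cite{CHWW09}, and proved Gubeladze's nilpotence conjecture in characteristic $p$ \cite{CHWW14}. We use their descent theorem to handle monoids of rank greater than one. The product $\boxtimes$ is a truncated form of the tensor product over the Cartier--Dieudonn\'e--Raynaud ring \cite{IR83}; related K\"unneth theorems appear in \cite{Ek85,AN21}. The reduction to polynomial rings in Section \ref{s:kunneth} follows the method of \cite{He96}.

\section{Topological Hochschild homology of $k[M]$}\label{s:THH}
Let $\bT$ be the circle group, $\bC(j)$ its character of weight $j$, and $S(j)\subset\bC(j)$ the unit circle. Our $\bT$-spectra are $p$-local and genuine for the subgroups $C_{p^i}$. We call a map of $\bT$-spaces an \emph{equivalence} if it induces a $\bZ_{(p)}$-homology isomorphism on the fixed points of every $C_{p^i}$.

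Write $T(k)=THH(k)$, and let $B(M)=\coprod_mB(M)[m]$ be the cyclic bar construction. A point of $B(M)[m]$ is a finite configuration on the circle with labels in $M$ adding up to $m$. We have $B(M)^{C_p}\cong B(M)$, and $T(k[M])\simeq T(k)\sma B(M)_+$ as cyclotomic spectra \cite[Section 7]{HM97}. For $m\in M^+$ all labels lie in $L_m$, and we define
\[
Y_m=\cof\big(B(M)[m]_+\to B(L_m)[m]_+\big).
\]
Then $Y_{pm}^{C_p}\cong Y_m$, and $Y_\mu^{C_p}=*$ for $\mu\in J$. Let $X_m=\cof(\Sigma(M,m)_+\to S^0)$.

\begin{lemma}\label{l:model}
Put $L=L_m$ and $L_\bR=L\otimes\bR$. Then $Y_m\simeq(L_\bR)_+\sma_LX_m$, where $s\in\bR/\bZ=\bT$ acts by translating $L_\bR$ by $sm$.
\end{lemma}

\begin{proof}
A configuration in $B(L)[m]$ records the jumps of a step function $\xi:\bR\to L$ with $\xi(t+1)=\xi(t)+m$, unique up to adding an element of $L$. The map $\xi\mapsto\int_0^1\xi$ is the standard equivalence $B(L)[m]\to L_\bR/L$. Translating $t$ by $s$ adds $sm$ to the integral.

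The configuration lies in $B(M)[m]$ exactly when $\xi$ is monotone. In that case, the times that $\xi$ spends in the classes of $L/\bZ m$ during one period are the barycentric coordinates of a point $\bar\xi$ of $\Sigma=\Sigma(M,m)$. This point determines $\xi$ up to translation of $t$. Choose a linear form $\phi$ on $L_\bR$ with $\phi(m)=1$. The composite
\[
B(M)[m]\xrightarrow{(\int\xi,\ \bar\xi)}L_\bR\times_L\Sigma\xrightarrow{\ \phi\ }\bR\times_L\Sigma
\]
is then a homeomorphism, and the second map is an equivariant affine bundle. So the first map is an equivalence, and it lies over $L_\bR/L$.
\end{proof}

We say that $v$ is \emph{$q$-stable} for $\mu\in J$ if $\wt H_i(Y_{p^{v'}\mu})=0$ for all $i\leq q$ and $v'\geq v$. This is the meaning of ``sufficiently large'' in Theorem \ref{t:main}.

\begin{lemma}\label{l:conn}
For given $\mu$ and $q$, all large $v$ are $q$-stable. If $M$ is a numerical semigroup with $g$ gaps, it suffices that $p^v\mu>4g(q+1)$.
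\end{lemma}

\begin{proof}
Replacing $M$ by a face, we may assume that $\mu$ is interior and $M$ generates $L=L_\mu$. Since $M$ contains a translate of its normalization, for each $x\in L$ we have $j\mu-x\in M$ for all large $j$. Now $H_iB(M)=HH_i(\bZ[M])$ is a finitely generated graded $\bZ[M]$-module, and its localization at the monomials is $H_iB(L)=\bZ[L]\otimes\Lambda^iL$. The kernel of the localization map is generated in finitely many degrees $x$ and killed by a monomial $t^y$. We can choose $y$ so that the image also contains $t^y\otimes\Lambda^iL$. The map is then bijective in degree $j\mu$ once $j\mu-y$ and all the $j\mu-x-y$ lie in $M$. This proves the first claim.

Let $M$ be a numerical semigroup and $m>4g(q+1)$. Every gap is less than $2g$, so $m\in M$. Thus $\Sigma(M,m)$ is the independence complex of the graph on $\bZ/m$ which joins $x$ to $x\pm j$ for each gap $j$. Its degrees are at most $2g$.

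We claim that the independence complex $I$ of a graph with degrees at most $\Delta$ and more than $2\Delta i$ vertices has $\wt H_{i-1}(I)=0$; compare \cite{Me03}. This is clear if $i=0$ or there are no edges. Otherwise, deleting an edge $xy$ gives a complex $I'\supset I$ with $I'/I\simeq\Sigma^2I''$. Here $I''$ is obtained by removing the at most $2\Delta$ vertices adjacent to $x$ or $y$. The claim follows by induction on the number of edges. Hence $\wt H_i(X_m)=0$ for $i\leq q$, and Lemma \ref{l:model} gives the same for $Y_m$.
\end{proof}

Once $v$ is fixed we put $G=C_{p^v}$, and we write $G_w\subset G$ for the subgroup of index $p^w$. For a $\bT$-spectrum $Z$ let
\[
\theta_*(Z)=\pi_*\big((Z^G)_{h\bT/G}\big).
\]
For $\mu\in J$, let $E_\mu$ be the cyclotomic spectrum $\bigvee_{v\geq0}T(k)\sma Y_{p^v\mu}$.

\begin{prop}\label{p:TC}
If $v$ is $q$-stable for $\mu$, then $\pi_{q+1}\TC(E_\mu)\cong\theta_q(T(k)\sma Y_{p^v\mu})$.
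\end{prop}

\begin{proof}
Put $Z_v=T(k)\sma Y_{p^v\mu}$ and $\TF(Z)=\operatorname{holim}_FZ^{C_{p^i}}$. For fixed $i$, the connectivity of $Z_v^{C_{p^i}}$ tends to infinity with $v$, by Lemma \ref{l:conn} and the fundamental cofiber sequence. So $\TF(E_\mu)\simeq\prod_v\TF(Z_v)$. The restriction map $R$ lowers $v$ by one and kills the factor $v=0$. Hence $\TC(E_\mu)\simeq\operatorname{holim}_R\TF(Z_v)$.

For a bounded below spectrum $Z$ with circle action, $\operatorname{holim}_FZ_{hC_{p^i}}$ is the $p$-completion of $\Sigma Z_{h\bT}$. No completion is needed here, since each homotopy group is killed by a power of $p$. The fiber of $R:\TF(Z_{v'+1})\to\TF(Z_{v'})$ is therefore $\Sigma(Z_{v'+1})_{h\bT}$, which is $(q+1)$-connected for $v'\geq v$. So $\pi_{q+1}\TC(E_\mu)\cong\pi_{q+1}\TF(Z_v)$.

Finally, $C_{p^{v+1}}$ fixes only the base point of $Y_{p^v\mu}$. Thus $Z_v^{C_{p^i}}\simeq(Z_v^G)_{hC_{p^i}/G}$ for $i\geq v$, and $\TF(Z_v)\simeq\Sigma(Z_v^G)_{h\bT/G}$.
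\end{proof}

\begin{prop}\label{p:K}
There is a natural equivalence $\Sigma K(k[M],\fa)\simeq\bigvee_{\mu\in J}\TC(E_\mu)$.
\end{prop}

\begin{proof}
We use the cdh site of separated, partially cancellative, torsion free monoid schemes of finite type \cite{CHWW15}. For a pointed monoid $\Pi$ with seminormalization $\Pi_{\rm sn}$, the space $B(\Pi)$ maps naturally to
\[
\wt\Omega_\Pi=\bigvee_{0\neq x\in\Pi_{\rm sn}}B(\Pi_{\rm sn}[x^{-1}])[x],
\]
compatibly with the identifications of $C_p$-fixed points \cite[Sections 3 and 4]{CHWW14}. We need three results.
\begin{enumerate}
\item For any spectrum $E$, the presheaf $X\mapsto\mathbb H_{\rm zar}(X,E\sma\wt\Omega)$ satisfies cdh descent \cite[Section 6]{CHWW14}.
\item A map of presheaves which is an equivalence on smooth monoid schemes is an equivalence after cdh sheafification. Indeed, the cd-structure is bounded, complete and regular, and every object is locally smooth \cite[Theorems 11.1, 12.7 and 12.8]{CHWW15}.
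\item Both $KH$ and the fiber of $K\to\TC$ satisfy cdh descent on schemes \cite[Theorem E]{LT19}. Hence they do so on monoid schemes after $k$-realization.
\end{enumerate}

Put $\wt{\TC}(X)=\TC(\mathbb H_{\rm zar}(X,T(k)\sma\wt\Omega))$. The map $\TC(X_k)\to\wt{\TC}(X)$ is an equivalence for smooth $X$, because $B(\bN)[j]\simeq B(\bZ)[j]$ for $j>0$. So is $K(X_k)\to KH(X_k)$, because $k$ is regular. By (1)--(3), $\wt{\TC}$ and $KH$ are the sheafifications of $\TC$ and $K$, and the maps $K\to KH$ and $\TC\to\wt{\TC}$ have the same fiber.

Now evaluate at $M$. The first fiber is $K(k[M],\fa)$, since $k[M]$ is positively graded. It has $p$-primary torsion homotopy groups \cite{We89}. The nonzero elements of $M_{\rm sn}$ form the set $M^+$, and inverting $m$ gives a monoid with group of units $L_m$. So the second fiber is $\Sigma^{-1}\TC(\bigvee_\mu E_\mu)$. The map $\bigvee_\mu\TC(E_\mu)\to\TC(\bigvee_\mu E_\mu)$ is an equivalence modulo $p$, as $\TC/p$ preserves colimits of connective cyclotomic spectra \cite[Theorem 2.7]{CMM21}. Both sides have $p$-primary torsion homotopy groups, so it is an equivalence.
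\end{proof}

\section{The Bredon homology of $Y_m$}\label{s:bredon}
Fix $\mu\in J$ and $v$, and write $m=p^v\mu$, $Y=Y_m$, $L=L_\mu$ and $T=T(\bF_p)$. Let $\HZ$ be the Eilenberg--Mac Lane $\bT$-spectrum of the constant Mackey functor $\bZ_{(p)}$.

For an $\HZ$-module $Z$, the groups $\upi(Z)(w)=\pi_*^{G_w}Z$, $0\leq w\leq v$, carry the restriction $F$, the transfer $V$, and Connes' operator $d$, which comes from the action of $\bT/G_w$. Since $\eta$ vanishes on $\HZ$ and $V(1)=p$, the usual relations \cite{He96} read
\begin{equation}\label{e:rel}
FV=VF=p,\quad dd=0,\quad FdV=d,\quad dF=pFd,\quad Vd=pdV.
\end{equation}
We call a family of graded $\bZ_{(p)}$-modules with such operators a \emph{Raynaud module}. With respect to smash products, $F$ is multiplicative, $d$ is a derivation, and $V$ satisfies the projection formula.

Let $\iota\in\pi_0^{G_u}(\bT/G_{u+})$ be the class of the identity coset. The spectrum $(Z\sma\bT/G_{u+})^{G_w}$ is $Z^{G_w}\sma\bT/G_{u+}$ for $w\geq u$. For $w\leq u$ it is the induced spectrum $(\bT/G_w)_+\sma Z^{G_u}$, by the Wirthm\"uller isomorphism. Hence
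\begin{equation}\label{e:orbit}
\pi_*^{G_w}(Z\sma\bT/G_{u+})=
\begin{cases}
\pi_*^{G_w}Z\cdot F^{w-u}\iota\ \oplus\ \pi_*^{G_w}Z\cdot F^{w-u}d\iota,&w\geq u,\\
V^{u-w}(\pi_*^{G_u}Z\cdot\iota)\ \oplus\ dV^{u-w}(\pi_*^{G_u}Z\cdot\iota),&w\leq u,
\end{cases}
\end{equation}
where each summand is a copy of its coefficient group. For the same reason, $x\mapsto V^u(x\iota)$ gives an isomorphism
\begin{equation}\label{e:wirth}
\pi_*^{G_u}Z\cong\theta_*(Z\sma\bT/G_{u+}).
\end{equation}

\begin{lemma}\label{l:compare}
There is a map of commutative ring $\bT$-spectra $\HZ\to T$. If $v$ is $q$-stable, it induces an isomorphism $\upi(\HZ\sma Y)\to\upi(T\sma Y)$ in degrees at most $q$.
\end{lemma}

\begin{proof}
There is a Borel equivariant $E_\infty$-map from $\bZ_{(p)}$ with trivial action to $THH(\bF_p)$, and it is an equivalence on $C_{p^i}$-Tate spectra for all $i\geq1$ \cite[Corollary IV.4.13 and Lemma II.4.1]{NS18}. Both $\HZ$ and $T$ are the connective covers of their Borel completions; for $T$ see \cite[Section 5]{HM97}. This gives the map.

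For such a connective cover $E$, the cofiber of the norm $E_{hC_{p^i}}\to E^{C_{p^i}}$ is $\tau_{\geq0}E^{tC_{p^i}}$. So the cofiber $C$ of $\HZ\to T$ satisfies $C\simeq E\bT_+\sma C$. Its underlying spectrum is $0$-connected. Hence $(C\sma Y)^{G_w}\simeq(C\sma Y)_{hG_w}$ is $(q+1)$-connected.
\end{proof}

\begin{lemma}\label{l:N}
There is an isomorphism of Raynaud modules $\upi(\HZ\sma Y)\cong N_{\mu,v}$.
\end{lemma}

\begin{proof}
By the equivariant Dold--Thom theorem \cite{dS03}, $\pi_*^{G_w}(\HZ\sma Y)$ is the homotopy of the topological abelian group $\wt\bZ_{(p)}[Y]^{G_w}$. This is the homology of the $G_w$-invariant cellular chains of $Y$, with $F$ the inclusion and $V$ the sum over cosets.

Use Lemma \ref{l:model}. Give $L_\bR$ an $L$-invariant cell structure, and subdivide $\Sigma(M,m)$ barycentrically. The generator of $G_w$ acts by $[y,x]\mapsto[y+p^w\mu,x]=[y,x-p^w\mu]$, so we obtain a $G$-CW structure. Its invariant chains are $C_*(L_\bR)\otimes_LC(m)^{p^w\mu}$. They compute $N_{\mu,v}(w)$, because $C_*(L_\bR)$ is a free resolution of the trivial $L$-module. The circle $\bT/G_w$ acts by translating $L_\bR$ along the segment from $0$ to $p^w\mu$, so $d$ is the stated Pontryagin product.
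\end{proof}

\begin{lemma}\label{l:exact}
For any $\HZ$-module $E$, the complex $(\pi_*^G(E\sma Y),d)$ is exact, and the cokernel of $d$ is $\theta_*(E\sma Y)$.
\end{lemma}

\begin{proof}
Write $m=jm_0$ with $m_0$ primitive in $L$. A linear form $L\to\bZ$ with $m_0\mapsto1$ gives a $\bT$-map $L_\bR/L\to\bT/C_j$. So $Y\simeq\bT_+\sma_{C_j}Y'$ for some $Y'$, and
\[
(E\sma Y)^G\simeq(\bT/G)_+\sma_{C_j/G}(E\sma Y')^G.
\]
The order of $C_j/G$ is prime to $p$. Hence this is a retract of the induced spectrum $(\bT/G)_+\sma(E\sma Y')^G$, for which both claims are clear.
\end{proof}

\section{A K\"unneth theorem}\label{s:kunneth}
We recall that $\pi_*^{G_w}T=\bZ/p^{v+1-w}[\sigma]$, where $|\sigma|=2$, $F\sigma=\sigma$ and $d\sigma=0$ \cite[Section 5]{HM97}. Hesselholt \cite[Theorem B]{He96} proved that for smooth $k$
\begin{equation}\label{e:He}
\upi(T(k))\cong W_\bullet\Omega_k[\sigma],
\end{equation}
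compatibly with $F$, $V$ and $d$. This extends to regular $k$, which by Popescu's theorem is a filtered colimit of smooth $\bF_p$-algebras.

\begin{thm}\label{t:kunneth}
Let $N=\upi(T\sma Y)$. For regular $k$, the map
\[
N\boxtimes W_\bullet\Omega_k\to\theta_*(T(k)\sma Y)
\]
which sends $x\otimes y$ in level $w$ to the class of $V^w(xy)$ is an isomorphism.
\end{thm}

\begin{proof}
For a $T$-module $E$, let $N\boxtimes_\sigma\upi(E)$ be the quotient of $N\boxtimes\upi(E)$ by the relation $\sigma x\otimes y=x\otimes\sigma y$. The same formula defines a natural map
\[
\kappa_E:N\boxtimes_\sigma\upi(E)\to\theta_*(E\sma Y).
\]
It respects the relations by the projection formula and the identity $V^wd=p^wdV^w$. By \eqref{e:He}, we must show that $\kappa_{T(k)}$ is an isomorphism. The class of $E$ for which $\kappa_E$ is an isomorphism is closed under suspensions and wedges. We exhibit two kinds of members.

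First let $E=T\sma\bT/G_{u+}$. By \eqref{e:orbit}, $\upi(E)$ is generated by $\iota$ under $\sigma$, $F$, $V$ and $d$. Each of these operators can be moved across the tensor sign, so $x\mapsto x\otimes\iota$ is a surjection $N(u)\to N\boxtimes_\sigma\upi(E)$. Its composite with $\kappa_E$ is the isomorphism \eqref{e:wirth}. Hence $\kappa_E$ is an isomorphism.

Next let $E=T\sma B_+$, where $B$ is a point or a circle $S(j)$ on which $G$ acts trivially. Then $F$ is surjective on $\upi(E)$. So $N\boxtimes_\sigma\upi(E)$ is a quotient of the level zero term
\[
N(0)\otimes_{\bZ[\sigma]}\pi_*^GE=N(0)\otimes H_*(B)=\pi_*^G(E\sma Y).
\]
By the relation for $d$, it is a quotient of the cokernel of $d$ on this group. That cokernel maps isomorphically to $\theta_*(E\sma Y)$ by Lemma \ref{l:exact}. So $\kappa_E$ is again an isomorphism.

If $k=\bF_p[x_1,\dots,x_i]$, then $T(k)=T\sma B(\bN^i)_+$. Each nonzero weight of $B(\bN^i)$ is equivalent to a product of circles $S(j')$ with $j'>0$. Such a product is $S(j)$ times a torus with trivial action, where $j$ is the greatest common divisor of the $j'$. Either $G$ acts trivially on $S(j)$, or $S(j)$ is equivalent to some $\bT/G_u$. Thus $T(k)$ is a wedge of suspensions of modules of the two kinds above, and the theorem holds for $k$.

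For general $k$, let $R_k=W_{2v+2}(k)$ act in level $w$ through $F^{v+1+w}$. Since $dF^{v+1}=p^{v+1}F^{v+1}d=0$, the operators $F$, $V$, $d$ and the map in the theorem are $R_k$-linear. If $k\to k'$ is \'etale, then $R_k\to R_{k'}$ is \'etale, it is faithfully flat if $k\to k'$ is, and
\[
R_{k'}\otimes_{R_k}W_\bullet\Omega_k\cong W_\bullet\Omega_{k'};
\]
see \cite[I.1.14]{Il79} and \cite[Appendix]{LZ04}. So the source commutes with \'etale base change. The same holds for $\pi_*^G(T(k)\sma Y)$, by \eqref{e:He} and induction over the $G$-cells of $Y$. By Lemma \ref{l:exact} it holds for the target.

A smooth algebra is locally \'etale over a polynomial ring, so the theorem holds for smooth $k$. Both sides commute with filtered colimits, which gives the regular case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Choose each $v$ to be $q$-stable. By Propositions \ref{p:TC} and \ref{p:K} and Theorem \ref{t:kunneth},
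\[
K_q(k[M],\fa)\cong\bigoplus_{\mu\in J}\big(\upi(T\sma Y_{p^v\mu})\boxtimes W_\bullet\Omega_k\big)_q.
\]
Only degrees at most $q$ of the first factor enter. In those degrees it agrees with $N_{\mu,v}$, by Lemmas \ref{l:compare} and \ref{l:N}. The bounds come from Lemma \ref{l:conn}. If $\mu>4g(q+1)$ we may take $v=0$, and then $N_{\mu,0}(0)=\wt H_*(Y_\mu;\bZ_{(p)})$ vanishes in degrees at most $q$.
\end{proof}

To deduce \eqref{e:perfect}, let $k$ be a perfect field. Then $W_\bullet\Omega_k=W_\bullet(k)$ and $F$ is surjective. In degrees at most $q$, the group $N_{\mu,v}(w)$ is killed by $p^{v+1-w}$, by Lemma \ref{l:compare}. So $x\otimes F^wy\mapsto V^wx\otimes y$ identifies the summand of $\mu$ with $\theta_q(\HZ\sma Y)\otimes W(k)$. For a numerical semigroup $Y\simeq\bT_+\sma_{C_m}X_m$, and $\theta_*(\HZ\sma Y)=H_*(C(m)^\bZ)$ since $C_m/G$ has order prime to $p$.

\section{Recognizing the spaces $Y_m$}\label{s:rec}
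Let $M=\langle D/a_1,\dots,D/a_n\rangle$, with $p$ arbitrary for now. For $c\geq1$, $\gamma\in\bZ^c$ and $\ell\geq0$, consider the union of products of unit spheres
\[
Z(\gamma,\ell)=\bigcup_{\alpha\in\bN^c,\ |\alpha|<\ell}\ \prod_{i=1}^cS\big(\bC(\gamma_i)\oplus\bC(\gamma_i+1)\oplus\dots\oplus\bC(\gamma_i+\alpha_i)\big),
\]
and put $X(\gamma,\ell)=\cof(Z(\gamma,\ell)_+\to S^0)$. For $h\geq1$ let $\bar\gamma_i\in[0,h)$ be the residue of $-\gamma_i$ modulo $h$, and put
\[
\delta_h(\gamma,\ell)=\max\Big(0,\Big\lceil\big(\ell-\textstyle\sum_i\bar\gamma_i\big)/h\Big\rceil\Big).
\]
There are $\binom{\delta_h+c-1}{c}$ vectors $\alpha$ with $|\alpha|<\ell$ and $h\mid\gamma+\alpha$.

\begin{prop}\label{p:geom}
Let $m$ be large.
\begin{enumerate}
\item If $a_i\mid m$ and $p\nmid a_i$, then omitting $a_i$ and dividing $m$ by $a_i$ does not change $Y_m$ up to equivalence. It also preserves $\ell(m/h)$ for each power $h$ of $p$ dividing $m$. If at most one exponent is left, then $Y_m\simeq*$.
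\item If $n\geq2$ and no $a_i$ divides $m$, then $Y_m\simeq S(m)_+\sma X(\gamma,\ell(m))$ for some $\gamma\in\bZ^{n-1}$, and $\delta_h(\gamma,\ell(m))=\ell(m/h)$ for $h\mid m$.
\item If $M=\langle a,b\rangle$, $a\nmid m$ and $b\mid m$, then $Y_m\simeq\cof\big(S(m/b)_+\to S(m)_+\big)\sma S^\lambda$, where $\dim_\bC\lambda^{C_h}=\ell(a,b,m/h)$ for $h\mid m$.
\end{enumerate}
\end{prop}

For $n=2$ this is the description predicted in \cite[Conjecture B]{He14} and established in a stable, $p$-complete form in \cite[Theorem 2.1]{An19}. We include that case because we need the circle action.

\begin{proof}
The monoid $M$ is the pushout of the $n$ maps $a_i:\bN\to\bN$, each of which makes its target a free $\bN$-set. Put $U=B(\bN)$. For $U$-spaces $P_i$, let $P_1\otimes\dots\otimes P_n$ be the two-sided bar construction of $\prod_iP_i$ and $U$ over $U^n$. It preserves equivalences and homotopy pushouts in each variable, and a factor $U$ can be omitted. By levelwise freeness, $B(M)\simeq B(\bN)\otimes\dots\otimes B(\bN)$, with $U$ acting on the $i$th factor through $a_i$. This holds on fixed points as well, since $B(-)^{C_h}\cong B(-)$.

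There are unique $0\leq\rho_i<a_i$ with $m=\sum_i\rho_iD/a_i+(\ell-1)D$, and here $\ell=\ell(m)$. Put $P_i=\coprod_{\alpha\geq0}B(\bN)[\rho_i+a_i\alpha]$, graded by $\alpha$. Then $B(M)[m]$ is equivalent to the part of $P_1\otimes\dots\otimes P_n$ of degree $\ell-1$. If $\rho_i=0$ and $p\nmid a_i$, then $U\to P_i$ and $S(m/a_i)\to S(m)$ are equivalences. This proves (1).

For $\rho\geq1$ let $P(\rho,a)=\coprod_{\alpha\geq0}S(\rho+a\alpha)$. A configuration in $U$ acts on it by the $a$th power of the product of its points. If all $\rho_i\geq1$, then taking products gives equivalences $P_i\to P(\rho_i,a_i)$. Let $E$ be the degree $\ell-1$ part of $\bigotimes_iP(\rho_i,a_i)$. The following analysis of $E$ also allows $\rho_i=a_i$.

Rotating the $n$ circles makes $E$ a $\bT$-equivariant principal $(S^1)^n$-bundle. Its base is the degree $\ell-1$ part of $\bN\otimes\dots\otimes\bN$. This is the symmetric power $SP^{\ell-1}(\Theta)$, where $\Theta$ consists of $n$ discs glued along their boundary circles. Put $c=n-1$. Collapsing the last disc gives an equivariant homotopy equivalence $\Theta\simeq\bigvee_c\bC P^1$, and hence
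\[
SP^{\ell-1}(\Theta)\simeq\bigcup_{|\alpha|<\ell}\prod_{i=1}^c\bC P^{\alpha_i}=Z(\gamma,\ell)/(S^1)^c
\]
for any $\gamma$. Equivariant torus bundles are classified by their first Chern classes in Borel cohomology \cite{LMS83}. The base has only even cells, so its Borel cohomology injects into that of the fixed points. A bundle is therefore determined by its weights at the fixed points. These are indexed by the $\alpha$ with $|\alpha|<\ell$, and the weight of $E$ at $\alpha$ is $x_\alpha=(\rho_i+a_i\alpha_i)_{i=1}^n$, where $\alpha_n=\ell-1-|\alpha|$.

The form $\psi_0(x)=\sum_ix_iD/a_i$ on $\bZ^n$ is surjective. Its kernel has the basis $a_i\epsilon_i-a_n\epsilon_n$, $i\leq c$, where the $\epsilon_i$ are the standard basis vectors. Choose forms $\psi_1,\dots,\psi_c$ restricting to the dual basis. Then $\psi=(\psi_0,\dots,\psi_c)$ lies in $GL_n(\bZ)$, and $\psi(x_\alpha)=(m,\gamma+\alpha)$ for some $\gamma$. The product map $E\to S(m)$ is $\psi_0$-equivariant, so it trivializes the circle bundle belonging to $\psi_0$. The remaining bundle has the weights of $Z(\gamma,\ell)$. Hence
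\[
E\simeq S(m)\times Z(\gamma,\ell)\quad\text{over }S(m).
\]
For $h\mid m$ we have $h\mid\gamma+\alpha$ if and only if $h\mid x_\alpha$. In case (2), such $x_\alpha$ correspond to the factorizations of $m/h$ in the generators $D/a_i$. There are $\binom{\ell(m/h)+c-1}{c}$ of these, so $\delta_h=\ell(m/h)$. This proves (2).

In case (3) take $(a_1,a_2)=(a,b)$. Then $P_2$ is the homotopy pushout of $U\leftarrow U_{>0}\to(P_2)_{>0}$, and the second map is equivalent to the $b$th power map $P(1,1)\to P(b,b)$. Tensoring with $P_1$ shows that $B(M)[m]$ is the homotopy pushout of $S(m/b)\leftarrow E'\to E$. Here $E$ is the space above with $\rho_2=b$, so $E\simeq S(m)\times S(\lambda)$. The $x_\alpha$ are the positive factorizations of $m$, which gives the stated dimensions of $\lambda^{C_h}$.

The space $E$ is the quotient of $E'$ by the $b$th roots of unity in the second circle. These act freely on $S(m/b)$, through their $a$th powers, with quotient $S(m)$. So $E'$ is the pullback $S(m/b)\times_{S(m)}E\simeq S(m/b)\times S(\lambda)$, and (3) follows.
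\end{proof}

Call an $\HZ$-module \emph{free} if it is a finite wedge of modules $\Sigma^j\HZ\sma\bT/K_+$ with $K\subset G$.

\begin{prop}\label{p:split}
There is an equivalence of $\HZ$-modules
\[
\HZ\sma\bT/G_+\sma X(\gamma,\ell)\simeq S^\lambda\sma P
\]
with $P$ free, such that for each $h\mid p^v$ we have $\dim_\bC\lambda^{C_h}=\delta_h(\gamma,\ell)$, and $P$ has exactly $\beta_j^c(\delta_h(\gamma,\ell))$ summands $\Sigma^j\HZ\sma\bT/K_+$ with $K\supset C_h$.
\end{prop}

\begin{proof}
We use four observations.

(a) A map of free modules which vanishes on underlying rational homotopy is null. Indeed, the groups \eqref{e:orbit} for $Z=\HZ$ are torsion free, so $VF=p$ shows that $F$ is injective on them.

(b) For $K\subset G$, the spectrum $S^\lambda\sma\bT/K_+$ depends only on the numbers $\dim\lambda^{C_h}$ with $C_h\subset K$. This is because the power map $S^{\bC(j)}\to S^{\bC(jj')}$ is an equivalence for $p\nmid j'$.

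(c) The rank of $\wt H^{2\ell+j}(X(\gamma,\ell))$ is $\beta_j^c(\ell)$. Indeed, for $\ell\geq1$ the base of the torus bundle $Z(\gamma,\ell)$ has cohomology ring $\bQ[z_1,\dots,z_c]/(z)^\ell$, with Chern classes $z_i$. The $E_3$-term of the Serre spectral sequence is the Koszul homology of this ring. Apart from the unit it lies in a single column, so the spectral sequence collapses there.

(d) For $c\geq2$ and $\ell\geq1$ we have $\beta_j^c(\ell)=\beta_j^c(\ell-1)+\beta_j^{c-1}(\ell)+\beta_{j-1}^{c-1}(\ell)$. This follows from the sequence $0\to z_c(z)^{\ell-1}\to(z)^\ell\to(z)^\ell/z_c(z)^{\ell-1}\to0$, whose terms all have linear resolutions and generators in degree $\ell$.

The proposition is clear if $\ell=0$ or $c=1$, since $X(\gamma,\ell)$ is then a representation sphere. Otherwise we use induction on $c+\ell$. Renumber so that $\gamma_c$ has the least $p$-adic valuation, and let $\gamma'=(\gamma_1,\dots,\gamma_{c-1})$.

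The fixed sets of finite subgroups in $Z(\gamma,\infty)$ are contractible, so $X(\gamma,\ell)\simeq Z(\gamma,\infty)/Z(\gamma,\ell)$. The subspace whose last coordinate lies in $S(\gamma_c)$ gives a cofiber sequence
\begin{equation}\label{e:cofiber}
S(\gamma_c)_+\sma X(\gamma',\ell)\to X(\gamma,\ell)\to S^{\bC(\gamma_c)}\sma X(\gamma+\epsilon_c,\ell-1).
\end{equation}
Let $h\mid p^v$ and $\delta_h=\delta_h(\gamma,\ell)$. If $h\nmid\gamma_c$, then $\delta_h(\gamma+\epsilon_c,\ell-1)=\delta_h$. If $h\mid\gamma_c$, then $h$ divides every $\gamma_i$, and so
\[
\delta_h=\lceil\ell/h\rceil\geq1,\qquad\delta_h(\gamma',\ell)=\delta_h,\qquad\delta_h(\gamma+\epsilon_c,\ell-1)=\delta_h-1.
\]
Let $\lambda$ be the sum of $\bC(\gamma_c)$ and the representation for $(\gamma+\epsilon_c,\ell-1)$. It has the required dimensions.

Smash \eqref{e:cofiber} with $\HZ\sma\bT/G_+\sma S^{-\lambda}$. The right term becomes free by induction. For the left term, note that $\bT/K\times S(\gamma_c)\cong\bT/K'\times S^1$, where $K'$ is the kernel of $K$ on $\bC(\gamma_c)$ and $S^1$ has trivial action. So the left term becomes free by induction and (b). By (c) and (d), the ranks of rational homology in \eqref{e:cofiber} add up. Hence the connecting map is null by (a), and the middle term is the wedge of the outer ones.

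For $h\nmid\gamma_c$ only the right term has summands with $K\supset C_h$. For $h\mid\gamma_c$ the count is (d) with $\delta_h$ in place of $\ell$.
\end{proof}

\section{Proofs of Theorems \ref{t:planar} and \ref{t:space}}\label{s:proofs}
Fix $q$ and $\mu$, take $v$ large, and put $m=p^v\mu$. We read $\bZ/p^i$ as zero for $i\leq0$.

For $0\leq e\leq f\leq v-w_0$, let $Q(w_0;e,f)$ be the Raynaud module with one generator $z$ in degree $0$ and level $w_0$, and relations $F^ez=F^fdz=0$. The relations \eqref{e:rel} are preserved by reversing words and exchanging $F$ with $V$. So the product of $N'$ with the Raynaud module freely generated by $z$ is $N'(w_0)$. The kernel of the restriction $W_{v+1-w_0}\Omega_k\to W_f\Omega_k$ is the sum of the images of $V^f$ and $dV^f$ \cite{Il79}. Hence
\begin{equation}\label{e:Q}
Q(w_0;e,f)\boxtimes W_\bullet\Omega_k\cong W_f\Omega_k^*/V^eW_{f-e}\Omega_k^*.
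\end{equation}

By \eqref{e:rel}, $Q(w_0;e,f)$ is spanned by the elements $F^iz$, $V^iz$, $F^idz$ and $dV^iz$. Since $V^iF^i=p^i$, its groups in level $w$ and degrees $0$ and $1$ are quotients of
\begin{equation}\label{e:orders}
\bZ/p^{\min(e,\,w_0+e-w)}\qquad\text{and}\qquad\bZ/p^{\min(e,\,w_0+f-w)}.
\end{equation}
Conversely, suppose a Raynaud module is generated by one element in degree $0$ and level $w_0$, and its groups are exactly \eqref{e:orders}. Then it is a quotient of $Q(w_0;e,f)$, and by counting it is isomorphic to $Q(w_0;e,f)$.

Next let $\lambda$ be a representation of complex dimension greater than $q+1$, and put $s_r=\#\{w\mid\dim\lambda^{G_w}\leq r\}$. For the representations of Section \ref{s:rec} these are the numbers $s_r$ in the two theorems. Order the characters $\chi_1,\chi_2,\dots$ of $\lambda$ by decreasing kernel in $G$, so that $\chi_{r+1}$ has kernel $G_{s_r}$. The partial sums give the standard cell structure on $S^\lambda$, whose invariant chains yield
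\begin{equation}\label{e:sphere}
\pi_{2r}^{G_w}(\HZ\sma S^\lambda)=\bZ/p^{s_r-w},\qquad\pi_{2r+1}^{G_w}(\HZ\sma S^\lambda)=0\qquad(r<\dim\lambda).
\end{equation}
The generator is the fundamental class of $S^{\chi_1\oplus\dots\oplus\chi_r}$. Thus $F$ is the projection and $V$ is multiplication by $p$.

By \eqref{e:orbit} and \eqref{e:orders}, the module $\upi(\HZ\sma S^\lambda\sma\bT/G_{w+})$ agrees in this range with $\bigoplus_{s_r>w}\Sigma^{2r}Q(w;s_r-w,s_r-w)$. Hence
\begin{equation}\label{e:tower}
\big(\upi(\HZ\sma S^\lambda\sma\bT/G_{w+})\boxtimes W_\bullet\Omega_k\big)_q\cong\bigoplus_{r\geq0}W_{s_r-w}\Omega_k^{q-2r}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:space}]
By Proposition \ref{p:geom}(1) we may omit the $a_i$ which divide $\mu$, and there is no contribution unless $c\geq1$. Since $S(m)\simeq\bT/G$, Propositions \ref{p:geom}(2) and \ref{p:split} show that $\HZ\sma Y_m$ is a wedge of modules $\Sigma^j\HZ\sma S^\lambda\sma\bT/G_{w+}$. Their multiplicities are $\beta_j^c(\ell_w)-\beta_j^c(\ell_{w-1})$, and $\dim\lambda^{G_w}=\ell_w$. Now apply Theorem \ref{t:main}, Lemma \ref{l:N} and \eqref{e:tower}.
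\end{proof}

\begin{proof}[Proof of Theorem \ref{t:planar}]
If $a\mid\mu$, or if $u=0$ and $b\mid\mu$, then $Y_m\simeq*$ by Proposition \ref{p:geom}(1). If $a\nmid\mu$ and $b'\nmid\mu$, then $Y_m\simeq\bT/G_+\sma S^\lambda$ by Proposition \ref{p:geom}(2), and \eqref{e:tower} applies.

It remains to treat the case $a\nmid\mu$, $b'\mid\mu$ and $u\geq1$. Put $N=\upi(\HZ\sma Y_m)$. Proposition \ref{p:geom}(3) and the cofiber sequences $S(j)_+\to S^0\to S^{\bC(j)}$ give a cofiber sequence
\[
S^{\lambda\oplus\bC(m/b)}\xrightarrow{\ \varphi\ }S^{\lambda\oplus\bC(m)}\to\Sigma Y_m,
\]
where $\varphi$ is the $b$th power map in the last coordinate. By \eqref{e:sphere}, $N_{2r}(w)$ and $N_{2r-1}(w)$ are the kernel and cokernel of the map $\varphi_*$ on $\pi_{2r}^{G_w}(\HZ\sma-)$. The group $G$ acts trivially on $\bC(m)$, and acts on $\bC(m/b)$ with kernel $G_u$. So the target of $\varphi_*$ is $\bZ/p^{s_{r-1}-w}$, and there are two cases.
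\begin{itemize}
\item If $u\leq s_{r-1}$, the source is also $\bZ/p^{s_{r-1}-w}$. It is generated by the class of $S^{\chi_1\oplus\dots\oplus\chi_{r-1}\oplus\bC(m/b)}$, so $\varphi_*$ is multiplication by $b$.
\item If $u>s_{r-1}$, the source is $\bZ/p^{\min(u,s_r)-w}$. It is generated by the class of $S^{\chi_1\oplus\dots\oplus\chi_r}$. Then $\varphi_*=0$, because $S^0\to S^{\bC(m)}$ is $G$-equivariantly null.
\end{itemize}

Put $e=\min(u,s_r)$, $w_0=\max(0,s_{r-1}-u)$ and $f=s_r-w_0$. In both cases $N_{2r}(w)$ and $N_{2r+1}(w)$ are the groups \eqref{e:orders}. A generator $z$ of $N_{2r}(w_0)$ generates all the $N_{2r}(w)$ under $F$ and $V$, and $F$ is surjective on $N_{2r+1}$.

By Lemma \ref{l:exact} the complex $(N(0),d)$ is exact. Since $N_{2r}(0)$ and $N_{2r+1}(0)$ have the same order, induction on $r$ shows that $d:N_{2r}(0)\to N_{2r+1}(0)$ is bijective. So $z$ generates $N_{2r}\oplus N_{2r+1}$, which is therefore isomorphic to $\Sigma^{2r}Q(w_0;e,f)$.

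By \eqref{e:Q} this contributes $W_f\Omega_k^{q-2r}/V^eW_{f-e}\Omega_k^{q-2r}$, where $f=\min(s_r,s_r-s_{r-1}+u)$. If $e<u$ then $f=e$, so we may replace $e$ by $u$. This is the stated group.
\end{proof}

\end{document}
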